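\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\CP{{\mathbb C\mathbb P}}

\begin{document}

\title{Einstein, Hermitian $4$-Manifolds\\ via Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun proved that, up to scale and isometry, only two Einstein metrics on compact
complex surfaces are Hermitian without being K\"ahler: the Page metric on
$\CP_2\#\overline{\CP}_2$ and the Chen--LeBrun--Weber metric on
$\CP_2\#2\overline{\CP}_2$. We give a short proof, in which the machine computations
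are replaced by one identity obtained from the fixed-point formula.
\end{abstract}

\section{Introduction}

A Riemannian metric is called {\em Einstein} \cite{bes} when its Ricci tensor is a
constant multiple of the metric. No classification of such metrics on compact
$4$-manifolds is in sight, but those which are K\"ahler are well understood
\cite{aubin,siu,tian,yau}. It is therefore natural to ask what is gained when the
K\"ahler condition is weakened, and the metric is only required to be {\em Hermitian},
meaning invariant under some integrable complex structure.

Two further metrics then appear. One was found by Page \cite{page} on
$\CP_2\#\overline{\CP}_2$, and the other by Chen, LeBrun and Weber \cite{clw} on
$\CP_2\#2\overline{\CP}_2$. Neither is K\"ahler, but each is conformal to a K\"ahler
metric \cite{derd,clw}, and so is Hermitian. LeBrun \cite{leb12} showed that the list
ends there. Our aim is to give a short proof of his theorem.

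\begin{main}\label{class}
Let $h$ be an Einstein metric on a compact connected complex surface $(M,J)$, and assume
that $h(J\cdot,J\cdot)=h$. Then one of the following holds:
\begin{itemize}
\item $h$ is K\"ahler-Einstein with respect to $J$;
\item $M\approx\CP_2\#\overline{\CP}_2$, and $h$ is homothetic to the Page metric;
\item $M\approx\CP_2\#2\overline{\CP}_2$, and $h$ is homothetic to the
Chen--LeBrun--Weber metric.
\end{itemize}
\end{main}

Like the original proof, ours begins with the following much older fact
\cite[Proposition 1]{leb97}. It combines the Riemannian Goldberg--Sachs theorem
(see \cite{ag}) with results of Derdzi\'nski \cite{derd} and Boyer \cite{boyer}.

\begin{prop}\label{start}
If $h$ is as in Theorem \ref{class} and is not K\"ahler, then $h=s^{-2}g$, where $g$ is
an extremal K\"ahler metric on $(M,J)$ whose scalar curvature $s$ is positive and
non-constant.
\end{prop}
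Here {\em extremal} \cite{cal1} means that the {\em extremal vector field}
$\xi=J\nabla s$ is a real holomorphic Killing field.

The difficulty is to determine the K\"ahler class of $g$. In \cite{leb97}, LeBrun showed
that $(M,J)$ is the blow-up of $\CP_2$ at one, two or three points, and settled the first
case by means of its $U(2)$-symmetry. In the other two cases, the class is a critical
point of an explicit rational function on the K\"ahler cone. Maschler \cite{masch}
studied these critical points numerically. LeBrun \cite{leb12} then proved their
uniqueness, by computing certain second derivatives by machine and inspecting the signs
of their coefficients.

Recently, Li and Sun \cite[\S 7]{lisun} gave a more conceptual uniqueness argument, as
part of their theory of toric Einstein metrics. They show that the areas of the
invariant spheres determine both the moment polygon and the conformal factor. They then
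express the volume as a minimum of Lorentzian quadratic forms, deduce that its square
root is a strictly concave function of the normalized areas, and show that Einstein
metrics give critical points of this function.

We will instead compare $g$ directly with a second K\"ahler metric. The comparison
needs no moment polygon, no coordinates on the K\"ahler cone, and no first or second
variation, and it is the same on every surface. It leads to the following two results.

\begin{main}\label{unique}
On the blow-up of $\CP_2$ at one point or at two distinct points, any two non-K\"ahler
Hermitian Einstein metrics agree up to rescaling and biholomorphism.
\end{main}

\begin{main}\label{none}
On every other compact connected complex surface, and in particular on the blow-up of
$\CP_2$ at three points, all Hermitian Einstein metrics are K\"ahler.
\end{main}

As in \cite{leb97,clw,leb12}, the quantity to be compared is Calabi's scale-invariant
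energy
$$
{\mathcal C}(g)=\int_M s^2\,d\mu .
$$

\begin{prop}\label{compare}
Let $g$ and $\xi$ be as above. If $\tilde g$ is any K\"ahler metric on $(M,J)$ for which
$\xi$ is a Killing field, then
$$
{\mathcal C}(\tilde g)\geq{\mathcal C}(g).
$$
If equality holds, the K\"ahler classes of $g$ and $\tilde g$ are proportional.
\end{prop}

The idea is as follows. For any function $f$, we have
${\mathcal C}(\tilde g)\geq\int(2f\tilde s-f^2)\,d\tilde\mu$. If $f$ is a Hamiltonian for
$\xi$, the right-hand side localizes at the zeros of $\xi$, and each isolated zero
contributes a multiple of a quartic polynomial in the value of $f$. The Einstein equation
says that this quartic is {\em largest} when $f=s$. But saddle points are counted
with a {\em negative} sign, so they push the inequality in the desired direction. Only
the maximum and the minimum of $f$ could do harm, and we have exactly two parameters with
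which to arrange that $f=s$ there: the scale of $\tilde g$, and the additive constant in
$f$.

Bounding the Calabi energy by means of Hamiltonians is a standard device
\cite{fuma,chen}, and so is computing such integrals by localization; see for example
\cite{bhl,legendre}. What appears to be new is the normalization just described, and the
resulting identity (\ref{key}).

\section{The zeros of the extremal vector field}\label{zeros}

In this section we prove Proposition \ref{compare}. Let $h=s^{-2}g$ be as in Proposition
\ref{start}, and let the constant $\kappa$ be the scalar curvature of $h$. We write $r$
for the Ricci tensor of $g$, and set $\omega=g(J\cdot,\cdot)$, $\rho=r(J\cdot,\cdot)$ and
$\Delta=\tr\nabla d$. Thus $\omega^2=2\,d\mu$ and $\rho\wedge\omega=\frac s2\,d\mu$.
Objects belonging to $\tilde g$ will carry a tilde. Our first lemma is due to
Derdzi\'nski \cite{derd} and LeBrun \cite{leb97}; we recall the proof.

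\begin{lem}\label{conformal}
The constant $\kappa$ is positive, and
\begin{equation}\label{kappa}
\kappa=s^3+6s\Delta s-12|ds|^2 .
\end{equation}
Moreover, $\rho+2i\partial\overline\partial\log s$ is a K\"ahler form, so that $c_1>0$.
\end{lem}

\begin{proof}
By the conformal transformation law for Ricci curvature \cite[1.159]{bes}, the Einstein
equation for $h$ reads
$$
r+2s^{-1}\nabla ds=s^{-2}\Big(\frac\kappa4-s\Delta s+3|ds|^2\Big)g .
$$
Its trace is (\ref{kappa}), and evaluating this at a minimum of $s$ gives $\kappa>0$.
The equation also shows that $\nabla ds$ is $J$-invariant. The symmetric tensor
associated with $\rho+2i\partial\overline\partial\log s$ is therefore
$r+2s^{-1}\nabla ds-s^{-2}q$, where $q=ds\otimes ds+Jds\otimes Jds$. By (\ref{kappa}),
this tensor equals
$$
s^{-2}\Big(\frac{\kappa+2s^3}{12}\,g+|ds|^2g-q\Big),
$$
which is positive definite because $q\leq|ds|^2g$.
\end{proof}

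Thus $(M,J)$ is a Del Pezzo surface \cite{dem}. It is either $\CP_1\times\CP_1$ or the
blow-up of $\CP_2$ at $k\leq8$ distinct points, no three of which are collinear. In
particular, $M$ is simply connected.

Now let $\tilde g$ be a K\"ahler metric for which $\xi$ is Killing. Since $b_1(M)=0$,
there is a non-constant function $f$ with $\iota_\xi\tilde\omega=-df$, or equivalently
$\xi=J\tilde\nabla f$. We are free to add a constant to $f$, and to multiply $\tilde g$
and $f$ by the same positive constant. Neither operation changes
${\mathcal C}(\tilde g)$. For the rest of this section, we may therefore assume that
\begin{equation}\label{normal}
\min f=\min s,\qquad\max f=\max s .
\end{equation}

Because $\xi\not\equiv0$ is a holomorphic Killing field, its zero set $Z$ is a finite
disjoint union of points and smooth compact complex curves. At a point of $Z$, the
linearization of $\xi$ has the form $(z_1,z_2)\mapsto(iaz_1,ibz_2)$. The real numbers
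$a$ and $b$, called the {\em weights}, do not depend on any metric. At an isolated zero,
both are non-zero. Along a curve $\Sigma\subset Z$, one weight vanishes, and the other is
a constant $w_\Sigma\neq0$. We call a zero a {\em saddle} if $ab<0$.

\begin{lem}\label{morse}
At every point of $Z$, we have $\tilde\Delta f=\Delta s=2(a+b)$. Apart from the saddles,
$Z$ has exactly two components $Z_-$ and $Z_+$, and
$$
f=s=\min s\ \mbox{ on }Z_-,\qquad f=s=\max s\ \mbox{ on }Z_+ .
$$
\end{lem}

\begin{proof}
Since $\tilde\nabla f=-J\xi$, the Hessian of $f$ at a point of $Z$ has eigenvalues
$a,a,b,b$ with respect to $\tilde g$. The same is true of $s$ with respect to $g$, and
this gives the first claim. It also shows that $f$ and $s$ are Morse--Bott functions with
critical set $Z$, all of whose indices and coindices are even. On a compact connected
manifold, such a function has just one critical manifold of local minima, and just one of
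local maxima \cite[Lemma 2.1 and its proof]{atiyah}. For both functions, these are
the components on which $a,b\geq0$ and $a,b\leq0$, respectively. The second claim now
follows from (\ref{normal}).
\end{proof}

We next recall the fixed-point formula. A form
$\gamma=\gamma_0+\gamma_2+\gamma_4$, where $\gamma_j$ has degree $j$, is
{\em equivariantly closed} if $(d+\iota_\xi)\gamma=0$. Such forms make up a commutative
algebra, and $\gamma_0$ is constant on each component of $Z$. We write $\int_M\gamma$ for
$\int_M\gamma_4$. The theorem of Berline--Vergne and Atiyah--Bott \cite{bv,ab},
\cite[Theorem 7.13]{bgv} expresses this integral as a sum over the components of $Z$. We
only need the case in which $\gamma_0=0$ on $Z_-\cup Z_+$, where it says that
\begin{equation}\label{loc}
\int_M\gamma\;=\;4\pi^2\sum_{{\rm saddles}\ p}\frac{\gamma_0(p)}{a_pb_p}
\;-\;2\pi\sum_{{\rm curves}\ \Sigma\subset Z}\frac1{w_\Sigma}\int_\Sigma\gamma_2 .
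\end{equation}

We will apply this to polynomials in the four forms
$$
\alpha=\omega+s,\qquad\beta=\rho-\tfrac12\Delta s,\qquad
\tilde\alpha=\tilde\omega+f,\qquad\tilde\beta=\tilde\rho-\tfrac12\tilde\Delta f .
$$
All four are equivariantly closed, because $\iota_\xi\tilde\omega=-df$, while Bochner's
identity for a Killing potential gives
$\iota_\xi\tilde\rho=-\tilde r(\tilde\nabla f,\cdot)=\frac12d\tilde\Delta f$; and
likewise for $(g,s)$. The top-degree parts of $\tilde\beta\tilde\alpha^2$ and
$\tilde\alpha^4$ are $(f\tilde s-\tilde\Delta f)\,d\tilde\mu$ and $12f^2\,d\tilde\mu$,
and $\tilde\alpha$ has no top-degree part. Hence
\begin{equation}\label{top}
\int_M\tilde\beta\tilde\alpha^2=\int_Mf\tilde s\,d\tilde\mu,\qquad
\int_M\tilde\alpha^4=12\int_Mf^2\,d\tilde\mu,\qquad
\int_M\tilde\alpha=0 .
\end{equation}
The same formulas hold for $\alpha$ and $\beta$, with $(g,s)$ in place of $(\tilde g,f)$.

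\begin{lem}\label{identity}
With the normalization {\rm(\ref{normal})},
\begin{equation}\label{key}
\int_M(2f\tilde s-f^2)\,d\tilde\mu={\mathcal C}(g)+
\frac{\pi^2}3\sum_{{\rm saddles}}\frac{(f-s)^2}{|ab|}\Big[(f+s)^2+\frac{2\kappa}s\Big].
\end{equation}
\end{lem}

\begin{proof}
Set
$$
\Phi(x,t)=2tx^2-\frac{x^4}{12}+\frac{\kappa x}3,\qquad
\gamma=\Phi(\tilde\alpha,\tilde\beta)-\Phi(\alpha,\beta).
$$
By (\ref{top}),
$$
\int_M\gamma=\int_M(2f\tilde s-f^2)\,d\tilde\mu-{\mathcal C}(g).
$$

At a point of $Z$, Lemma \ref{morse} shows that $\beta_0$ and $\tilde\beta_0$ have the
same value $t=-(a+b)$. Since $ds=0$ there, equation (\ref{kappa}) becomes
$12t=s^2-\kappa/s$. Substituting this into $\Phi$, we find that
\begin{equation}\label{square}
\Phi(x,t)-\Phi(s,t)=-\frac{(x-s)^2}{12}\Big[(x+s)^2+\frac{2\kappa}s\Big]
\qquad\mbox{for all }x\in\RR .
\end{equation}
The value of $\gamma_0$ at the point is obtained by setting $x=f$. In particular,
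$\gamma_0$ vanishes on $Z_\pm$, so (\ref{loc}) applies. Since $ab=-|ab|$ at a saddle, the
saddles contribute exactly the sum in (\ref{key}).

It remains to check that a curve $\Sigma\subset Z$ contributes nothing. Such a curve is
one of $Z_\pm$, so $f=s$ along it, and the pull-back of $\gamma_2$ to $\Sigma$ is
$$
\frac{\partial\Phi}{\partial x}(s,t)\,(\tilde\omega-\omega)+
\frac{\partial\Phi}{\partial t}(s,t)\,(\tilde\rho-\rho).
$$
The first coefficient vanishes by (\ref{square}). The second is constant on $\Sigma$, and
$\tilde\rho-\rho$ is exact. Hence $\int_\Sigma\gamma_2=0$.
\end{proof}

Because $\kappa$ and $s$ are positive, every term of the sum in (\ref{key}) is
non-negative. Thus
\begin{equation}\label{chain}
{\mathcal C}(\tilde g)-\int_M(\tilde s-f)^2\,d\tilde\mu
\;=\;\int_M(2f\tilde s-f^2)\,d\tilde\mu\;\geq\;{\mathcal C}(g),
\end{equation}
with equality only if $f=s$ at every saddle.

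\begin{lem}\label{equality}
With the normalization {\rm(\ref{normal})}, if
${\mathcal C}(\tilde g)={\mathcal C}(g)$, then $[\tilde\omega]=[\omega]$.
\end{lem}

\begin{proof}
By (\ref{chain}) and Lemma \ref{morse}, we have $\tilde s=f$ on $M$, and $f=s$ on all of
$Z$. The degree-zero part of $\delta=\tilde\alpha-\alpha$ therefore vanishes on $Z$. For
any equivariantly closed $\gamma$, applying (\ref{loc}) to $\delta\gamma$ now gives
$$
\int_M\delta\gamma=m_-\,\gamma_0(Z_-)+m_+\,\gamma_0(Z_+),
$$
where $m_\pm=-2\pi w_\Sigma^{-1}\int_\Sigma(\tilde\omega-\omega)$ if $Z_\pm$ is a curve
$\Sigma$, and $m_\pm=0$ if it is a point.

Taking $\gamma=1$ gives $m_-+m_+=0$. Taking
$\gamma=(\tilde\alpha+\alpha)(\tilde\alpha^2+\alpha^2)$, and using (\ref{top}) with
$f=\tilde s$, gives
$$
4m_-(\min s)^3+4m_+(\max s)^3=\int_M(\tilde\alpha^4-\alpha^4)
=12\,[{\mathcal C}(\tilde g)-{\mathcal C}(g)]=0 .
$$
Since $s$ is not constant, it follows that $m_-=m_+=0$. The choices $\gamma=\alpha$ and
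$\gamma=\delta$ then show that the $(1,1)$-class $[\tilde\omega]-[\omega]$ is orthogonal
to $[\omega]$ and has square zero. By the Hodge index theorem, it vanishes.
\end{proof}

Inequality (\ref{chain}) and Lemma \ref{equality} together prove Proposition
\ref{compare}.

\section{The case of $\CP_2\#\overline{\CP}_2$ and $\CP_2\#2\overline{\CP}_2$}

Let $(M,J)$ be the blow-up of $\CP_2$ at one or two points. We will use two standard
facts about extremal K\"ahler metrics, both of which are also used in \cite{leb12}.
\begin{itemize}
\item The identity component $\Iso_0(g)$ of the isometry group of an extremal metric is a
maximal compact subgroup of the identity component $\Aut_0(M,J)$ of the automorphism
group \cite[Theorem 3]{cal2}.
\item Two extremal metrics in the same K\"ahler class differ by an automorphism. This is
true on any compact K\"ahler manifold \cite{ct,bb}, but our surfaces are toric, so the
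elementary case treated by Guan \cite{guan} suffices.
\end{itemize}

Suppose that $h=s^{-2}g$ and $\tilde h=\tilde s^{-2}\tilde g$ are two non-K\"ahler
Hermitian Einstein metrics on $(M,J)$, written as in Proposition \ref{start}. Maximal
compact subgroups of a connected Lie group are conjugate. After pulling $\tilde h$ back
by an automorphism, we may thus assume that $\Iso_0(g)=\Iso_0(\tilde g)$. The extremal
vector field of each metric is then a Killing field of the other, so Proposition
\ref{compare} applies in both directions:
$$
{\mathcal C}(g)\leq{\mathcal C}(\tilde g)\leq{\mathcal C}(g).
$$
By its equality clause, the extremal metrics $g$ and $c\tilde g$ have the same K\"ahler
class for some constant $c>0$. Hence $g=c\,\phi^*\tilde g$ for some automorphism $\phi$,
and $h=c^3\phi^*\tilde h$. This proves Theorem \ref{unique}.

\medskip

\noindent{\bf Remark.} The fact \cite{leb12} that $g$ minimizes ${\mathcal C}$ among
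{\em all} K\"ahler metrics on $(M,J)$ is not needed here, but it also follows. Any
K\"ahler class contains an $\Iso_0(g)$-invariant metric $\tilde g$. By a theorem of Chen
\cite{chen}, every metric in this class has energy at least $\|\Pi\tilde s\|^2$, where
$\Pi$ is the $L^2(\tilde g)$-projection onto the Hamiltonians of $\Iso_0(g)$, constants
included. After normalizing, we have
$\|\Pi\tilde s\|^2\geq\int(2f\tilde s-f^2)\,d\tilde\mu\geq{\mathcal C}(g)$, because $f$
is such a Hamiltonian.

\section{The case of $\CP_2\#3\overline{\CP}_2$ and the remaining surfaces}

Let $h=s^{-2}g$ once again be a non-K\"ahler Hermitian Einstein metric on an arbitrary
compact connected complex surface, which is then Del Pezzo by Lemma \ref{conformal}. Let
${\mathfrak h}$ be the Lie algebra of holomorphic vector fields, and let ${\mathfrak F}$
be the Futaki invariant \cite{futaki,cal2} of the class $c_1$. This is a linear
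functional on ${\mathfrak h}$ which vanishes on commutators and is invariant under every
automorphism of $(M,J)$. If $[\tilde\omega]$ is a positive multiple of $c_1$, and if
$\xi=J\tilde\nabla f$, then ${\mathfrak F}(\xi)$ is a non-zero multiple of
$\int f(\tilde s-\tilde s_0)\,d\tilde\mu$, where $\tilde s_0$ is the average of
$\tilde s$.

\begin{lem}\label{futaki}
The extremal vector field of $g$ satisfies ${\mathfrak F}(\xi)\neq0$.
\end{lem}

\begin{proof}
The K\"ahler form of Lemma \ref{conformal} is $\xi$-invariant and represents $2\pi c_1$.
Rescale it to obtain a pair $(\tilde g,f)$ satisfying (\ref{normal}). Then
$2\pi c_1=\frac14\tilde s_0[\tilde\omega]$, so that
$\int\tilde s_0^2\,d\tilde\mu=32\pi^2c_1^2$. If ${\mathfrak F}(\xi)$ vanished,
(\ref{chain}) would give
$$
{\mathcal C}(g)\leq\int_M(2f\tilde s_0-f^2)\,d\tilde\mu
=32\pi^2c_1^2-\int_M(f-\tilde s_0)^2\,d\tilde\mu<32\pi^2c_1^2,
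$$
since $f$ is not constant. But $\rho-\frac s4\omega$ is anti-self-dual, and hence
$$
32\pi^2c_1^2=8\int_M\rho\wedge\rho\leq8\int_M\frac{s^2}{16}\,\omega^2={\mathcal C}(g).
$$
This is a contradiction.
\end{proof}

Theorem \ref{none} follows, because ${\mathfrak F}$ vanishes identically on every Del
Pezzo surface other than the one- and two-point blow-ups of $\CP_2$. Indeed, for $\CP_2$
and $\CP_1\times\CP_1$, the algebra ${\mathfrak h}$ is semi-simple. For a blow-up of
$\CP_2$ at $k$ points, ${\mathfrak h}$ consists of the vector fields on $\CP_2$ which
vanish at those points, and so is zero if $k\geq4$. If $k=3$, we may take the points to
be the vertices of the coordinate triangle, and ${\mathfrak h}$ is then the Lie algebra
of the diagonal torus $(\CC^\times)^2$. The Cremona involution
$[z_1:z_2:z_3]\mapsto[z_1^{-1}:z_2^{-1}:z_3^{-1}]$ lifts to an automorphism of $M$ which
acts on ${\mathfrak h}$ by $-1$, so that ${\mathfrak F}=-{\mathfrak F}$.

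\bigskip

Finally, let $h$ be as in Theorem \ref{class}, and suppose that it is not K\"ahler. By
Theorem \ref{none}, $(M,J)$ is the blow-up of $\CP_2$ at one or two points. Each of these
surfaces is unique up to biholomorphism. The first carries the Page metric and the second
the Chen--LeBrun--Weber metric, both of which are Hermitian, Einstein and non-K\"ahler.
By Theorem \ref{unique}, $h$ is homothetic to one of them, and Theorem \ref{class} is
proved.

\end{document}
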